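\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\argument}{\mathord{\,\cdot\,}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{setting}[definition]{Setting}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
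\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}

\title[Smoothing of perturbed semigroups]{Smoothing of perturbed operator semigroups:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Arora and Mui proved that an abstract form of ultracontractivity of a $C_0$-semigroup survives a class of relatively bounded perturbations. We deduce their theorem from a single estimate for the terms of the Dyson--Phillips series, in which the smoothing property is applied only to the longest time step. Neither interpolation nor extrapolation is needed. The proof also removes the assumptions that the semigroup be differentiable and that the target space be separable or have a unit ball that is closed in the ambient space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

The idea of this note can already be seen in the heat equation with a potential,
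\[
    \begin{aligned}
        \frac{\partial u}{\partial t} &= \Delta u + mu \quad&&\text{on } (0,\infty)\times\Omega \\
        u &= 0 \quad &&\text{on } (0,\infty)\times\partial\Omega,
    \end{aligned}
\]
where $\Omega\subseteq\bbR^d$ is a bounded domain and $m\in L^\infty(\Omega)$. For $m=0$, the solution semigroup $(T(t))_{t\ge 0}$ is contractive on $L^2$ and on $L^\infty$, and it is \emph{ultracontractive}: $\norm{T(t)}_{L^2\to L^\infty}\le Ct^{-d/4}$; see \cite[Chapter~2]{Davies-book}. The first-order correction caused by the potential is
\[
    \int_0^t T(t-s)\,m\,T(s)\dd s .
\]
Either of the two semigroup factors can carry us from $L^2$ to $L^\infty$. If we always use the same one, we meet a singularity that is not integrable for $d\ge 4$. If we instead use, for each $s$, the factor with the longer time step, then the integrand is bounded by $C\norm{m}_\infty(t/2)^{-d/4}$ and there is no singularity at all.

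Davies~\cite{Davies-perturbation} studied the stability of ultracontractivity under singular potentials by means of logarithmic Sobolev inequalities. Arora and Mui \cite[Theorem~2.5]{AM} obtained a stability theorem for a pair of Banach spaces $V\hookrightarrow X$ and a class of unbounded perturbations. Its hypotheses are recalled in Setting~\ref{setting:main}. The special case of bounded perturbations, which is \cite[Theorem~1.1]{AM}, conveys the flavour.

\begin{theorem}[Arora--Mui]
    \label{thm:bounded}
    Let $V\hookrightarrow X$ be Banach spaces and let $A$ generate a $C_0$-semigroup $(T(t))_{t\ge 0}$ on $X$. Suppose that, for some $C\ge 1$ and $\alpha>0$,
    \[
        T(t)X\subseteq V,\qquad \norm{T(t)}_{X\to V}\le Ct^{-\alpha},\qquad \norm{T(t)}_{V\to V}\le C
        \qquad \big(t\in(0,1]\big).
    \]
    Then for each $B\in\calL(X)$ with $BV\subseteq V$, the semigroup $(S(t))_{t\ge0}$ generated by $A+B$ maps $X$ into $V$ for $t>0$, and $\sup_{t\in(0,1]}t^\alpha\norm{S(t)}_{X\to V}<\infty$.
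\end{theorem}

The only proof of the general theorem known to us is the original one, which has three stages. First, the perturbed semigroup is bounded on $V$ in terms of a Mittag-Leffler function. Next, it is shown to be smoothing from an interpolation space into $V$. Finally, an extrapolation argument in the spirit of Coulhon~\cite{Coulhon} passes from the interpolation space to $X$. The first two stages rely on a separate result about Bochner integrals, which requires that $V$ be separable or that its closed unit ball be closed in $X$. In addition, the semigroup has to be immediately differentiable, or else the perturbation has to be closed.

We replace all three stages by the observation made above. The $n$-th Dyson--Phillips term is an integral over $n+1$ time steps with sum $t$, so one of the steps has length at least $t/(n+1)$. We smooth during that step, estimate the earlier steps in $X$, and estimate the later ones in $V$. This costs a power of $n+1$, which is harmless because the series converges geometrically. The integrands are continuous with values in $V$, so none of the additional assumptions is needed (Theorem~\ref{thm:main}).

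Singling out a long time step is a known device in the construction of heat kernels by Volterra series; see the appendix on heat kernels in \cite[Chapter~9]{BGV}. Convergence of the Dyson--Phillips series in a stronger norm has also been studied for Schatten classes, by Boulton~\cite{Boulton} and by Boulton and Dimoudis~\cite{BD}. There, $BT(s)$ is assumed to be integrable near $s=0$ in a Schatten norm, whereas here it need not be integrable in the norm of $\calL(X,V)$. Our contribution is to show that the long-step device gives the whole theorem of Arora and Mui, with the exact exponent $\alpha$ and under fewer hypotheses.

\subsection{Organisation of the article}

Section~\ref{sec:ultracontractive} contains the main result, Theorem~\ref{thm:main}, together with its complete proof and the deduction of Theorem~\ref{thm:bounded}. The short Section~\ref{sec:analytic} records a by-product of the proof concerning spectral projections.

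\subsection{Notation}

We write $\calL(X,Y)$ for the bounded operators between Banach spaces $X$ and $Y$, with norm $\norm{\argument}_{X\to Y}$, and put $\calL(X)\coloneqq\calL(X,X)$. The symbol $V\hookrightarrow X$ denotes a continuous embedding, and $X_1$ is the domain of the generator $A$ with its graph norm. Vector-valued integrals are Bochner integrals \cite[Section~1.1]{ABHN}. Recall that a continuous function on an open subset of $\bbR^n$ is Bochner integrable as soon as its norm is integrable.

\section{Ultracontractivity of the perturbed semigroup}
    \label{sec:ultracontractive}

We fix the hypotheses in Section~\ref{sec:setting} and prove the theorem in Section~\ref{sec:proof}.

\subsection{Setting up}
    \label{sec:setting}

\begin{setting}
    \label{setting:main}
    Let $V\hookrightarrow X$ be Banach spaces, let $A$ generate a $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$, and let $B\in\calL(X_1,X)$. We assume that there are constants $C\ge 1$, $\alpha>0$, $\beta\in[0,1)$, $q\in(0,1)$ and $t_0\in(0,1]$ with the following properties.
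    \begin{enumerate}[label=\upshape(S\arabic*)]
        \item\label{S1} For each $t\in(0,1]$, we have $T(t)X\subseteq V$ and $\norm{T(t)}_{X\to V}\le Ct^{-\alpha}$.

        \item\label{S2} For each $x\in\dom(A)$, we have $\int_0^{t_0}\norm{BT(s)x}_X\dd s\le q\norm{x}_X$.

        \item\label{S3} For each $t\in(0,1]$, we have $\norm{T(t)}_{V\to V}\le C$, and every $v\in V$ with $T(t)v\in\dom(A)$ satisfies
        \[
            BT(t)v\in V\quad\text{and}\quad\norm{BT(t)v}_V\le Ct^{-\beta}\norm{v}_V.
        \]
    \end{enumerate}
\end{setting}

\begin{remark}
    These are the conditions (S1)--(S3) of \cite[Setting~2.1]{AM}. There, $B$ may have a larger domain and $t_0$ may exceed $1$. Restricting $B$ to $\dom(A)$ and decreasing $t_0$ leads to Setting~\ref{setting:main} without changing $A+B$.
\end{remark}

The only perturbation result that we quote is the classical Miyadera--Voigt theorem, which provides the perturbed semigroup and does not involve $V$; see \cite[Theorem~III.3.14 and Corollaries~III.3.15--III.3.16]{EN}.

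\begin{proposition}
    \label{prop:MV}
    If~\ref{S2} holds, then $A+B$ with domain $\dom(A)$ generates a $C_0$-semigroup $(S(t))_{t\ge0}$ on $X$. For $t\in[0,t_0]$, it is the sum in $\calL(X)$ of the \emph{Dyson--Phillips series} $\sum_{n=0}^\infty S_n(t)$. Here the maps $S_n:[0,t_0]\to\calL(X)$ are strongly continuous, $S_0=T$, and
    \begin{equation}
        \label{eq:recursion}
        S_{n+1}(t)x=\int_0^t S_n(t-s)BT(s)x\dd s\qquad\big(x\in\dom(A)\big).
    \end{equation}
\end{proposition}

\subsection{Estimating the Dyson--Phillips series}
    \label{sec:proof}

Put $k(s)\coloneqq C^2(s/2)^{-\beta}$. Since $\beta<1$, we can fix $\tau\in(0,t_0]$ such that
\begin{equation}
    \label{eq:tau}
    \int_0^\tau k(s)\dd s\le q.
\end{equation}

\begin{theorem}
    \label{thm:main}
    In Setting~\ref{setting:main}, there is a constant $\widetilde C>0$ such that
    \begin{equation}
        \label{eq:main}
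        S(t)X\subseteq V\quad\text{and}\quad\norm{S(t)}_{X\to V}\le\widetilde Ct^{-\alpha}\qquad\big(t\in(0,1]\big).
    \end{equation}
    Moreover, for all $n\ge0$ and $t\in(0,\tau]$,
    \begin{equation}
        \label{eq:terms}
        S_n(t)X\subseteq V\quad\text{and}\quad\norm{S_n(t)}_{X\to V}\le 2^\alpha C(n+1)^{\alpha+1}q^n\,t^{-\alpha}.
    \end{equation}
\end{theorem}

In order to iterate~\eqref{eq:recursion}, we first extend $BT(s)$ to all of $X$. Such extensions go back to Hille and Phillips \cite[Chapter~XIII]{HP}, and the halving of $s$ below is also used in the proof of \cite[Lemma~2.7]{AM}.

\begin{lemma}
    \label{lem:extension}
    In Setting~\ref{setting:main}, for each $s\in(0,1]$ the operator $BT(s)|_{\dom(A)}$ extends to an operator $K(s)\in\calL(X,V)$, and the following assertions hold.
    \begin{enumerate}[label=\upshape(\alph*)]
        \item\label{K:bounds} $\norm{K(s)}_{V\to V}\le k(s)$ and $\norm{K(s)}_{X\to V}\le k(s)(s/2)^{-\alpha}$.

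        \item\label{K:continuous} Both $T(s)x$ and $K(s)x$ are continuous $V$-valued functions of $(s,x)\in(0,1]\times X$.

        \item\label{K:all-x} With $K(s)$ in place of $BT(s)$, both~\ref{S2} and~\eqref{eq:recursion} hold for all $x\in X$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For $x\in\dom(A)$, condition~\ref{S3} applies to $v=T(s/2)x$ at time $s/2$ and gives
    \[
        \norm{BT(s)x}_V\le C(s/2)^{-\beta}\norm{T(s/2)x}_V.
    \]
    By~\ref{S1}, the right-hand side is a continuous seminorm on $X$. Hence the extension $K(s)$ exists and satisfies the same inequality for all $x\in X$. Inserting the two bounds for $T(s/2)$ from~\ref{S3} and~\ref{S1} yields~\ref{K:bounds}.

    For $0<\varepsilon<s\le1$, we have $T(s)=T(\varepsilon)T(s-\varepsilon)$ and, by density, $K(s)=K(\varepsilon)T(s-\varepsilon)$. As $T(\varepsilon),K(\varepsilon)\in\calL(X,V)$, assertion~\ref{K:continuous} follows from the joint continuity of $(r,x)\mapsto T(r)x$ in $X$.

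    Finally, \ref{S2} extends to $x\in X$ by Fatou's lemma. Thus both sides of~\eqref{eq:recursion}, written with $K(s)$, are bounded operators on $X$. They agree on $\dom(A)$, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    For $n=0$, estimate~\eqref{eq:terms} follows from~\ref{S1}. So fix $n\ge1$, $t\in(0,\tau]$ and $x\in X$. On the simplex $\Sigma\coloneqq\{s\in(0,t)^n: s_1+\dots+s_n<t\}$, put
    \[
        s_0\coloneqq t-s_1-\dots-s_n\quad\text{and}\quad f(s)\coloneqq T(s_0)K(s_1)\cdots K(s_n)x.
    \]
    By Lemma~\ref{lem:extension}\ref{K:continuous}, the function $f:\Sigma\to V$ is continuous. By Lemma~\ref{lem:extension}\ref{K:all-x}, we may apply~\eqref{eq:recursion} $n$ times, which expresses $S_n(t)x$ as the iterated integral of $f$ over $\Sigma$, taken in $X$.

    For $j\in\{0,\dots,n\}$ and $s\in(0,\tau)^n$, let
    \[
        g_j(s)\coloneqq k(s_1)\cdots k(s_j)\,\norm{K(s_{j+1})\cdots K(s_n)x}_X,
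    \]
    where empty products are omitted. Integrate $g_j$ over $(0,\tau)$ in each of the variables $s_1,\dots,s_n$, in this order. Each integration contributes a factor of at most $q$: the first $j$ by~\eqref{eq:tau}, and the others by~\ref{S2} in the form of Lemma~\ref{lem:extension}\ref{K:all-x}. Hence
    \begin{equation}
        \label{eq:g}
        \int_{(0,\tau)^n}g_j(s)\dd s\le q^n\norm{x}_X.
    \end{equation}

    Now let $s\in\Sigma$. Since $s_0+\dots+s_n=t$, there is an index $j$ with $s_j\ge t/(n+1)$. In the product $f(s)$, we estimate the factor containing $s_j$ from $X$ to $V$, and all factors to its left from $V$ to $V$. By~\ref{S1} if $j=0$, and by~\ref{S3} and Lemma~\ref{lem:extension}\ref{K:bounds} if $j\ge1$, this gives
    \[
        \norm{f(s)}_V\le C(s_j/2)^{-\alpha}g_j(s)\le C\left(\frac{2(n+1)}{t}\right)^{\alpha}\sum_{i=0}^n g_i(s).
    \]
    By~\eqref{eq:g}, the integral of the right-hand side over $\Sigma$ is at most
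    \[
        2^\alpha C(n+1)^{\alpha+1}q^n\,t^{-\alpha}\norm{x}_X.
    \]
    So $f$ is Bochner integrable in $V$. As $V\hookrightarrow X$, Fubini's theorem identifies its integral with $S_n(t)x$, and~\eqref{eq:terms} follows.

    Since $q<1$, the number $c\coloneqq 2^\alpha C\sum_{n=0}^\infty(n+1)^{\alpha+1}q^n$ is finite. Thus, for $t\in(0,\tau]$, the Dyson--Phillips series converges in $\calL(X,V)$ and $\norm{S(t)}_{X\to V}\le ct^{-\alpha}$. For arbitrary $t\in(0,1]$, write $S(t)=S(\tau t)S(t-\tau t)$ to obtain~\eqref{eq:main} with $\widetilde C\coloneqq c\,\tau^{-\alpha}\sup_{r\in[0,1]}\norm{S(r)}_{X\to X}$.
\end{proof}

\begin{remarks}
    (a) Theorem~\ref{thm:main} contains \cite[Theorem~2.5]{AM} as well as its variant for closed $B$ in \cite[Remark~2.8(a)]{AM}. It also admits further spaces. For instance, $V=\mathrm{C}_{\mathrm b}(0,1)$ is not separable and its closed unit ball is not closed in $X=L^2(0,1)$.

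    (b) The variant in \cite[Remark~2.8(b)]{AM} is covered too. There, \ref{S2} is replaced by the abstract Miyadera--Voigt condition of \cite[Section~III.3.c]{EN}, which gives $q<1$ and $t_0>0$ such that
    \[
        \norm{\int_0^{t_0}F(t_0-s)BT(s)x\dd s}_X\le q\norm{x}_X
    \]
    for all $x\in\dom(A)$ and all strongly continuous families $F$ of contractions on $X$. This already implies~\ref{S2}. Indeed, let $x\in\dom(A)$ and $\varepsilon>0$. The function $BT(\argument)x$ is continuous. Interpolating linearly between norming functionals at the points of a fine partition, we obtain a continuous map $\varphi$ from $[0,t_0]$ to the unit ball of $X'$ with $\re\langle\varphi(s),BT(s)x\rangle\ge\norm{BT(s)x}_X-\varepsilon$. Now take $F(t_0-s)=\langle\varphi(s),\argument\rangle e$ for a unit vector $e\in X$ and let $\varepsilon\downarrow0$.
\end{remarks}

The bounded case requires no separate argument.

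\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
    The closed graph theorem gives $B|_V\in\calL(V)$, so~\ref{S3} holds with $\beta=0$ after enlarging $C$. Condition~\ref{S2} holds with $q=1/2$ for small $t_0$. Hence Theorem~\ref{thm:main} applies.
\end{proof}

\section{Analytic dependence of spectral projections}
    \label{sec:analytic}

Estimate~\eqref{eq:terms} also gives a quick route to the spectral results \cite[Theorems~3.3 and~3.6]{AM} in the case of linear families $A+\kappa B$. Let $X$ be complex, and let $\lambda_0$ be an algebraically simple eigenvalue of $A$ and a pole of its resolvent. By \cite[Sections~VII-1.3 and~VII-2.1]{Kato}, there are $\delta\in(0,1)$ and analytic maps $\kappa\mapsto\lambda(\kappa)\in\bbC$ and $\kappa\mapsto P(\kappa)\in\calL(X)$ on the disk $\modulus{\kappa}<\delta$ with the following properties. We have $\lambda(0)=\lambda_0$, the number $\lambda(\kappa)$ is an algebraically simple eigenvalue of $A+\kappa B$, and $P(\kappa)$ is its spectral projection, obtained by integrating the resolvent over a fixed circle centred at $\lambda_0$.

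\begin{corollary}
    In Setting~\ref{setting:main} and with the above notation, the following assertions hold.
    \begin{enumerate}[label=\upshape(\alph*)]
        \item The map $\kappa\mapsto P(\kappa)$ is analytic with values in $\calL(X,V)$, and hence in $\calL(V)$.

        \item Let $X$ be a complex Banach lattice and let $V$ be the principal ideal generated by a non-zero vector $u\ge0$, with its gauge norm. Suppose that $A$, $B$ and $\lambda_0$ are real and that $\lambda_0$ has an eigenvector $v_0\ge cu$ for some $c>0$. Then $P(\kappa)v_0\ge(c/2)u$ for all real $\kappa$ of sufficiently small modulus.
    \end{enumerate}
\end{corollary}

\begin{proof}
    (a) For $\modulus{\kappa}<1$, the operator $\kappa B$ satisfies~\ref{S2}. By~\eqref{eq:recursion}, the Dyson--Phillips terms of the semigroup $S^\kappa$ generated by $A+\kappa B$ are $\kappa^nS_n$. Thus~\eqref{eq:terms} shows that $S^\kappa(\tau)=\sum_{n=0}^\infty\kappa^nS_n(\tau)$ is a convergent power series in $\calL(X,V)$. The claim follows because
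    \[
        P(\kappa)=e^{-\tau\lambda(\kappa)}S^\kappa(\tau)P(\kappa).
    \]

    (b) For real $\kappa$, the projection $P(\kappa)$ is real, since the circle is symmetric about the real axis. By~(a), we have $\norm{P(\kappa)v_0-v_0}_V<c/2$ for small $\kappa$, and therefore $P(\kappa)v_0\ge v_0-(c/2)u\ge(c/2)u$.
\end{proof}

\end{document}
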